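\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}

\newcommand{\U}{\mathbb U}
\newcommand{\Nat}{\mathbb N}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\rho}{\varrho}

\title{A short proof of the bilipschitz extension theorem\\
for the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kubi\'s and Rubin showed that a finite bilipschitz function in a ball of the
Urysohn space, if it moves points little enough, extends to a bilipschitz
homeomorphism supported in that ball. We give a short proof, in which the image
of each new point is given by one formula. The same proof yields the optimal
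range of constants and applies to totally bounded domains.

\medskip\noindent
{\bf Keywords and phrases:} Urysohn space, bilipschitz homeomorphism,
one-point extension, Kat\v etov function.

\medskip\noindent
{\bf Mathematics Subject Classification (2020):} 54E40, 51F30, 54C20.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the {\it Urysohn space} $\U$ \cite{Ur}. It is a
complete separable metric space which contains a copy of every separable metric
space, and in which isometries between finite sets extend to isometries of the
whole space. We use these last two properties in the following form.
\begin{enumerate}
\item[(E)] If $F\subseteq\U$ is finite and $e\colon F\to[0,\infty)$ satisfies
$$|e(z)-e(z')|\le d(z,z')\le e(z)+e(z')\qquad(z,z'\in F),$$
then there is $y\in\U$ with $d(y,z)=e(z)$ for all $z\in F$.
\end{enumerate}
Indeed, a zero of $e$, if there is one, can serve as $y$. Otherwise $e$ defines
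a one-point metric extension of $F$. We embed this extension into $\U$ and move
the copy of $F$ back onto $F$.

A function $f$ is {\it $K$-bilipschitz} if
$\frac1K d(a,b)\le d(f(a),f(b))\le Kd(a,b)$ for all $a,b\in\dom(f)$. Following
\cite{KR}, an injective function $f$ between subsets of an open ball $B(o,r)$
is called {\it $N$-bigood} if
$$N\,d(a,f(a))\le\min\bigl(r-d(a,o),\ r-d(f(a),o)\bigr)\qquad(a\in\dom(f)).$$
Our aim is to reprove the main result of Kubi\'s and Rubin, on which they base
their reconstruction theorem for open subsets of $\U$.

\begin{tw}[{\cite[Theorem 2.1]{KR}}]\label{KR}
Let $N\ge4$ and
\begin{equation}
\frac{N-\sqrt{N^2-4N}}2\le K\le\frac{N+\sqrt{N^2-4N}}2.
\tag{$*$}\label{old}
\end{equation}
Let $B=B(o,r)$ be an open ball in $\U$, and let $f$ be a $K$-bilipschitz
$N$-bigood function between finite subsets of $B$, with $f(o)=o$. Then $f$
extends to an $N$-bigood bijection $g\colon B\to B$ for which
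$g\cup\id_{\U\setminus B}$ is $K$-bilipschitz.
\end{tw}

The difficulty is to find an image $y$ for one new point $x$. The bound on
$d(x,y)$ involves $d(y,o)$, which is itself unknown. In \cite[Lemma 2.5]{KR}
the distances from $y$ to the points of $\rng(f)$ are chosen one after another,
subject to seven families of inequalities whose consistency takes twenty-six
subclaims to check. The distance $d(x,y)$ is chosen last. We know of no other
proof in the literature.

Here we choose $d(x,y)$ first, and make it as small as the bilipschitz condition
permits. All the other distances then come from a shortest path formula. By
minimality, either $y=x$, or the value of $d(x,y)$ is forced by a single point
$a\in\dom(f)$. In the latter case, bigoodness at $a$ implies bigoodness at $x$.

The other ingredients are known. The shortest path formula is that of
Kat\v etov \cite{Ka}. Kojman and Shelah \cite{KS} used it to add a point to a
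finite bilipschitz function when no bound on $d(x,y)$ is required, and their
argument reappears in \cite[Lemma 3.1]{KR}. Our verification of the bilipschitz
inequalities is theirs, with one more edge, which joins $y$ to $x$. Cameron and
Vershik \cite[Lemma 3]{CV} extended finite isometries of the rational Urysohn
space while keeping a constant bound on the displacement, by examining the least
possible value of $d(x,y)$. Our choice of $d(x,y)$ is a bilipschitz analogue of
this, and of the minimal amalgamation described in \cite{KR}.

Section~\ref{s2} contains the whole proof of Theorem~\ref{KR}. It shows that the
ball can be replaced by any proper open subset of $\U$, that no fixed point is
needed, and that \eqref{old} can be weakened to $\frac1K+\frac1N\le1$. The
remaining two sections are supplements. Section~\ref{s3} treats totally bounded
domains, and Section~\ref{s4} shows that the weakened condition is necessary.

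\section{Extending finite compliant functions}\label{s2}

Fix $K,N>1$ and a $1$-Lipschitz function $\rho\colon\U\to[0,\infty)$. Adapting a
term from \cite{KR}, we call a function $f$ between subsets of $\U$
{\it compliant} if it is $K$-bilipschitz and
\begin{equation}
N\,d(a,f(a))\le\min\bigl(\rho(a),\rho(f(a))\bigr)\qquad(a\in\dom(f)).
\tag{D}\label{D}
\end{equation}
The inverse of a compliant function is compliant.

\begin{tw}\label{main}
Assume $\frac1K+\frac1N\le1$. Then every finite compliant function extends to a
compliant bijection $h\colon\U\to\U$.
\end{tw}

We first explain why this contains Theorem~\ref{KR}. Condition \eqref{old} says
that $K^2\le N(K-1)$. Hence $K>1$ and $K\le N(K-1)$, that is,
$\frac1K+\frac1N\le1$. Put $\rho(u)=\max(0,r-d(u,o))$. For functions between
subsets of $B$, condition \eqref{D} is then $N$-bigoodness, so $f$ has an
extension $h$ as in Theorem~\ref{main}. Since $\rho$ vanishes outside $B$,
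condition \eqref{D} makes $h$ the identity there. Thus $h$ maps $B$ onto $B$,
and its restriction to $B$ is the required $g$. In the same way, the choice
$\rho(u)=d(u,\U\setminus W)$ gives extensions supported in an open set
$W\ne\U$.

The proof of Theorem~\ref{main} uses a standard consequence of (E), which
provides a point in the intersection of finitely many closed balls.

\begin{prop}\label{balls}
Let $c_0,\dots,c_n\in\U$, not necessarily distinct, and let $r_0,\dots,r_n\ge0$
satisfy $d(c_i,c_j)\le r_i+r_j$ for all $i,j$. Then there is $y\in\U$ such that
$$d(y,c_j)=\min_i\bigl(r_i+d(c_i,c_j)\bigr)\le r_j\qquad(j=0,\dots,n).$$
\end{prop}

\begin{proof}
The function $e(z)=\min_i(r_i+d(c_i,z))$ is $1$-Lipschitz, as a minimum of
$1$-Lipschitz functions. If the minima defining $e(z)$ and $e(z')$ are attained
at $i$ and $j$ respectively, then
$$d(z,z')\le d(z,c_i)+r_i+r_j+d(c_j,z')=e(z)+e(z').$$
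Now apply (E) to $F=\{c_0,\dots,c_n\}$.
\end{proof}

\begin{lm}\label{step}
Assume $\frac1K+\frac1N\le1$. Let $f$ be a compliant function with finite domain
$A$, and let $x\in\U\setminus A$. Then $f\cup\{\pair xy\}$ is compliant for some
$y\in\U$.
\end{lm}

\begin{proof}
If $A$ is empty, take $y=x$. Otherwise, let $s\ge0$ be the least number such
that
\begin{equation}
\tfrac1K\,d(x,a)-s\ \le\ d(x,f(a))\ \le\ K\,d(x,a)+s\qquad(a\in A).
\label{s}
\end{equation}
Apply Proposition~\ref{balls} to the center $x$ with radius $s$, together with
the centers $f(a)$ with radii $Kd(x,a)$, for $a\in A$. Its hypothesis holds by
the right inequality in \eqref{s}, and because
$d(f(a),f(b))\le Kd(a,b)\le Kd(x,a)+Kd(x,b)$. We obtain $y\in\U$ such that
$d(x,y)\le s$ and, for every $a\in A$,
\begin{equation}
d(y,f(a))=\min\Bigl(s+d(x,f(a)),\
\min_{b\in A}\bigl(Kd(x,b)+d(f(b),f(a))\bigr)\Bigr).
\label{y}
\end{equation}

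{\it The extension is $K$-bilipschitz.} Taking $b=a$ in \eqref{y} gives
$d(y,f(a))\le Kd(x,a)$. Moreover, every term of the minimum is at least
$\frac1Kd(x,a)$. For the first term this is the left inequality in \eqref{s}.
For the others,
$$Kd(x,b)+d(f(b),f(a))\ge\tfrac1Kd(x,b)+\tfrac1Kd(b,a)\ge\tfrac1Kd(x,a).$$

{\it The extension satisfies \eqref{D}.} If $s=0$, then $y=x$ and we are done.
If $s>0$, then by minimality one of the inequalities in \eqref{s} is an equality
for some $a\in A$. Fix this $a$, and put $t=d(x,a)$ and $\delta=d(a,f(a))$, so
that $t-\delta\le d(x,f(a))\le t+\delta$.
\begin{itemize}
\item If equality holds on the right, put $m=Kt$. We have
$s=d(x,f(a))-Kt\le\delta+t-Kt$, and $d(y,f(a))\le Kt$ as shown above.
\item If equality holds on the left, put $m=t$. We have
$s=\frac tK-d(x,f(a))\le\delta+\frac tK-t$, and
$d(y,f(a))\le s+d(x,f(a))=\frac tK$.
\end{itemize}
In both cases
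$$d(x,a)\le m,\qquad d(y,f(a))\le m,\qquad
s\le\delta-\Bigl(1-\frac1K\Bigr)m\le\delta-\frac mN.$$
Using \eqref{D} at $a$, and then the fact that $\rho$ is $1$-Lipschitz, we get
\[
N\,d(x,y)\le N\delta-m\le\min\bigl(\rho(a)-m,\ \rho(f(a))-m\bigr)
\le\min\bigl(\rho(x),\rho(y)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We go back and forth along a dense sequence $(x_n)_{n\in\Nat}$ in $\U$, starting
from the given function $f_0$. Lemma~\ref{step}, applied to $f_n$ and then to
the inverse of the resulting function, gives a finite compliant
$f_{n+1}\supseteq f_n$ with $x_n$ in both its domain and its range. The union of
the $f_n$ is compliant and has dense domain and range. As $\U$ is complete, this
union and its inverse extend to $K$-Lipschitz maps $h,h'\colon\U\to\U$. Both
$h\circ h'$ and $h'\circ h$ are the identity on a dense set, so $h'=h^{-1}$.
Condition \eqref{D} passes to $h$ by continuity.
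\end{proof}

\section{Extending functions with a totally bounded domain}\label{s3}

A version of Theorem~\ref{KR} for totally bounded sets, with strict inequalities
in \eqref{old}, is stated without a written proof in \cite[Theorem 3.5]{KR}. It
is a special case of the next result. Here, and only here, we use a theorem of
Huhunai\v svili \cite{Hu} (see also \cite[Theorem 1.1]{Me}): {\it property
{\rm(E)} holds for all compact sets $F\subseteq\U$.}

\begin{tw}
Assume $\frac1K+\frac1N\le1$. Then every compliant function $f$ with totally
bounded domain extends to a compliant bijection of $\U$.
\end{tw}

\begin{proof}
After extending $f$ by continuity, we may assume that its domain $A$ is compact.
The proof of Proposition~\ref{balls} applies to any nonempty compact set of
pairs $\pair{c_i}{r_i}$ in $\U\times[0,\infty)$, since the minima are attained
and the centers form a compact set. The set of pairs used in Lemma~\ref{step} is
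$$\{\pair xs\}\cup\{\pair{f(a)}{Kd(x,a)}\colon a\in A\},$$
which is compact. Compactness of $A$ also ensures that the least $s\ge0$
satisfying \eqref{s} exists and, if positive, gives an equality at some
$a\in A$. So the proof of Lemma~\ref{step} is valid for compact $A$. Each step
of the back-and-forth construction adds at most two points to the domain, which
therefore remains compact, and we finish as before.
\end{proof}

\section{Necessity of the condition on the constants}\label{s4}

The assumption of Theorem~\ref{main} cannot be weakened, even for functions in a
ball which fix its center.

\begin{prop}
Let $K,N>1$ and $\frac1K+\frac1N>1$. Then there are a ball $B=B(o,r)$ in $\U$
and a $K$-bilipschitz $N$-bigood function $f$ between three-element subsets of
$B$, with $f(o)=o$, which has no $K$-bilipschitz $N$-bigood extension
$g\colon B\to B$.
\end{prop}

\begin{proof}
Choose $t>0$ with $2Kt\le\min(\frac12,K-1)$. Embed into $\U$ the following six
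points of $\mathbb R^3$ with the maximum metric:
\begin{align*}
o&=(0,0,0), & a&=(1,0,0), & a'&=(1,0,2t),\\
x&=(1,-t,t), & b&=(1,1,0), & b'&=(1+2Kt,\,1-2Kt,\,0).
\end{align*}
Let $r=N+1$, so that all six lie in $B$, and let $f$ send $o,a,a'$ to $o,b,b'$
respectively. The distances $1$, $1$, $2t$ in the domain become $1$, $1+2Kt$,
$2Kt$, so $f$ is $K$-bilipschitz. The function $r-d(\cdot,o)$ equals $N$ at
$a,a',b$ and equals $N-2Kt$ at $b'$. Since $d(a,b)=1$ and $d(a',b')=1-2Kt$, it
follows that $f$ is $N$-bigood.

Suppose that $g$ exists, and let $y=g(x)$. As $d(x,a)=d(x,a')=t$, the point $y$
is within $Kt$ of both $b$ and $b'$. Therefore
$$d(x,y)\ge d(x,b)-Kt=1-(K-1)t
\quad\text{and}\quad
d(y,o)\ge d(b',o)-Kt=1+Kt.$$
Bigoodness of $g$ now gives
$$N-N(K-1)t\le N\,d(x,y)\le r-d(y,o)\le N-Kt.$$
Thus $K\le N(K-1)$, which contradicts $\frac1K+\frac1N>1$.
\end{proof}

\end{document}
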